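\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\qco}{\mathrm{Qco}}
\newcommand{\ch}{\mathrm{Ch}}
\newcommand{\homc}{\mathit{Hom}}
\newcommand{\shom}{\mathcal{H}\mathit{om}_{qc}}
\newcommand{\KFC}{K(\mathit{Flat}\text{-}\mathit{Cot})}
\newcommand{\KI}{K(\mathit{Inj})}
\newcommand{\Mctr}{\mathfrak{M}^{flat}_{\mathrm{ctr}}}
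\newcommand{\Mco}{\mathfrak{M}^{inj}_{\mathrm{co}}}
\newcommand{\MFto}{\mathfrak{M}^{flat}_{\textnormal{F-to}}}
\newcommand{\Mto}{\mathfrak{M}^{inj}_{\mathrm{to}}}
\newcommand{\MGF}{\mathfrak{M}^{flat}_{\mathrm{G}}}
\newcommand{\MGI}{\mathfrak{M}^{inj}_{\mathrm{G}}}

\begin{document}

\title[Quillen equivalences on algebraic stacks]{The exact range of the Quillen equivalences of Grothendieck duality on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada and Gillespie realized Grothendieck duality on a semiseparated Noetherian scheme by Quillen equivalences. We determine exactly which Noetherian algebraic stacks, with affine stabilizers and a dualizing complex, satisfy their theorems. The equivalence between the contraderived and coderived model structures holds if and only if the diagonal is affine. The equivalence for totally acyclic complexes holds if and only if, in addition, no stabilizer in positive characteristic contains the additive group. The zig-zag from the Gorenstein flat to the Gorenstein injective model structure consists of Quillen equivalences if and only if, moreover, these stabilizers are linearly reductive. As an application we obtain a twisted Gorenstein duality on excellent schemes that need not have a dualizing complex.
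\end{abstract}

\maketitle

\section{Introduction}

This article asks where Grothendieck duality can be expressed by Quillen equivalences between flat and injective model structures. Let $\X$ be a semiseparated Noetherian scheme with a dualizing complex $D$. Lifting results of Iyengar--Krause~\cite{IK} and Murfet~\cite{Mur}, Estrada and Gillespie proved in~\cite[Theorem~7.6]{EG} that
\begin{equation}\label{eq-duality}
D\otimes- : \Mctr\longrightarrow\Mco
\end{equation}
is a Quillen equivalence from the contraderived to the coderived model structure. Using work of Murfet--Salarian~\cite{MS}, they then joined the Gorenstein flat and Gorenstein injective model structures by left Quillen equivalences~\cite[Theorems~8.1 and~8.2]{EG}:
\begin{equation}\label{eq-zigzag}
\MGF\xleftarrow{\ C_0\ }\MFto\xrightarrow{\ D\otimes-\ }\Mto\xleftarrow{\ S^0\ }\MGI .
\end{equation}
The notation is recalled in Section~\ref{sec-prelim}. These statements make sense on any Noetherian algebraic stack, and we find the exact range of each. The three ranges turn out to be different.

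\begin{theorem}\label{them-main}
Let $\X$ be a Noetherian algebraic stack with affine stabilizers and a dualizing complex $D$.
\begin{enumerate}
\item The functor~\eqref{eq-duality} is a Quillen equivalence if and only if $\X$ has affine diagonal.
\item The last three model structures in~\eqref{eq-zigzag} exist, and the two functors between them are Quillen equivalences, if and only if $\X$ has affine diagonal and no geometric stabilizer of positive characteristic contains $\Ga$.
\item All four model structures in~\eqref{eq-zigzag} exist, and all three functors are Quillen equivalences, if and only if $\X$ has affine diagonal and every geometric stabilizer of positive characteristic is linearly reductive.
\end{enumerate}
\end{theorem}

Thus, given an affine diagonal, everything extends to algebraic spaces, to tame stacks, and to all stacks of characteristic zero. The moduli stack of stable curves of genus $g\geq2$ over $\Z$ satisfies (1) and (2) but not (3). The stack $B\mathrm{GL}_2$ over a finite field satisfies only (1). Some hypothesis on stabilizers is needed: for an elliptic curve $E$ the diagonal of $BE$ is not affine, yet $\qco(BE)$ is the category of vector spaces. The ``only if'' statements concern the displayed functors. For $B(\Z/\ell)$ in characteristic $\ell$ no other zig-zag can work either, since $\mathrm{Ho}(\MGF)=0$ while $\mathrm{Ho}(\MGI)$ is the stable module category.

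We now describe the parts of the proof and the work they draw on.

\subsection{Duality and the diagonal}
The construction of $\Mctr$ used in~\cite{EG} needs flat generators. Section~\ref{sec-model} gives one that does not, and Section~\ref{sec-duality} proves the duality. The reduction to bounded complexes there follows an idea of Positselski~\cite[Theorem~2.5]{EP}. He also has versions of duality for corings and for non-semiseparated schemes, with contramodules and contraherent cosheaves in place of flat sheaves~\cite{Pos1}.

Section~\ref{sec-diagonal} proves the converse, starting from the observation of Sl\'avik and \v S\v{t}ov\'\i\v{c}ek~\cite{SlSt} that a flat sheaf cannot distinguish a quasi-affine scheme from its affine hull. In particular, semiseparatedness cannot be removed from the theorem for schemes. An equivalence with no separation hypothesis is stated in~\cite{Hos}, but it fails on the plane with doubled origin, where flat sheaves have naturally isomorphic stalks at the two origins.

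\subsection{Stabilizers and the Gorenstein model structures}
The proofs in~\cite{EG} rest on the cotorsion periodicity theorem of~\cite{CET}. Positselski~\cite{Pos2} extended that theorem to corings, assuming enough flats and a finiteness condition on projective dimensions. It is false for $B(\Z/\ell)$. Our substitute, Theorem~\ref{them-admissible}, provides flat generators of finite projective dimension with finite flat-cotorsion coresolutions. Its proof combines descendability, as in~\cite{Hall}, with the d\'evissage strategy used for compact generation in~\cite{HR2,AHHR}. That $\Ga$ obstructs compact generation was discovered in~\cite{HNR}.

Sections~\ref{sec-total} and~\ref{sec-G} then prove parts (2) and (3). The constructions of cotorsion pairs there are adapted from~\cite{BGH,CET,EG}. We end by applying the theorem to a gerbe, which removes the dualizing complex for excellent schemes with a dimension function at the cost of a twist (Corollary~\ref{cor-twist}).

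\section{Preliminaries}\label{sec-prelim}

Throughout, $\X$ is a Noetherian (in particular quasi-separated) algebraic stack, and all sheaves are quasi-coherent.

\subsection{Sheaves and complexes}
Fix a smooth surjection $p:U=\Spec R\to\X$, and let $s,t:W=U\times_\X U\to U$ be the projections. The category $\qco(\X)$ is locally noetherian, generated by the coherent sheaves. The functor $p^*$ is faithful and exact, and the injective sheaves are the summands of the $p_*I$ with $I$ an injective module. By flat base change $p^*p_*L=\Gamma(W,s^*L)$, viewed as an $R$-module through $t$. The internal hom satisfies $\shom(M,p_*L)=p_*\Hom_R(p^*M,L)$. A sheaf $C$ is \emph{cotorsion} if $\Ext^1(F,C)=0$ for all flat $F$.

Differentials lower degree and point to the right. We write $\homc$ for the Hom complex of abelian groups, $S^n(M)$ and $D^n(M)$ for spheres and disks, and $C_0Y=Y_0/B_0Y$. A complex of flats is \emph{pure acyclic} if it is exact with flat cycles.

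A \emph{dualizing complex} is a bounded complex $D$ of sheaves such that $p^*D$ is dualizing for $R$. We then fix a bounded injective resolution $\iota:p^*D\to D_R$. In this case $\dim R<\infty$, and flat $R$-modules have projective dimension at most $\dim R$~\cite{RG}.

\subsection{The model structures}
An abelian model structure is determined by its cofibrant and fibrant objects. We say that one of the following \emph{exists} if there is an abelian model structure with the indicated classes.
\begin{center}\small
\begin{tabular}{llll}
 & on & cofibrant & fibrant\\ \hline
$\Mco$ & $\ch(\X)$ & all & complexes of injectives\\
$\Mto$ & $\ch(\X)$ & all & totally acyclic\\
$\MFto$ & $\ch(\X)$ & F-totally acyclic & complexes of cotorsion sheaves\\
$\MGI$ & $\qco(\X)$ & all & Gorenstein injective\\
$\MGF$ & $\qco(\X)$ & Gorenstein flat & cotorsion
\end{tabular}
\end{center}
An exact complex $E$ of injectives is \emph{totally acyclic} if $\homc(I,E)$ is exact for all injective $I$. An exact complex $F$ of flats is \emph{F-totally acyclic} if $I\otimes F$ is exact for all injective $I$. Their cycles are the \emph{Gorenstein injective} and \emph{Gorenstein flat} sheaves.

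The structure $\Mco$ exists over any Grothendieck category, with homotopy category $\KI$; see~\cite[Proposition~3.1]{EG}. Its trivial objects, the \emph{coacyclic} complexes, are exact and closed under transfinite extensions. They include the totalizations of finite exact sequences of complexes and the exact complexes bounded on the left. The functor $p^*$ preserves them, since $p_*$ preserves injectives.

We use two general facts. First, in a Grothendieck category a set $\class T$ containing generators cogenerates a complete cotorsion pair, whose left class consists of the summands of transfinite extensions of objects of $\class T$~\cite[Corollary~2.15]{SaSt}. Second, let $(\class Q,\class Q^\perp)$ and $({}^\perp\class R,\class R)$ be complete hereditary cotorsion pairs with ${}^\perp\class R\subseteq\class Q$ and with the same \emph{core} $\class Q\cap\class Q^\perp={}^\perp\class R\cap\class R$. Then there is an abelian model structure with cofibrant class $\class Q$ and fibrant class $\class R$~\cite{Gil1}. Its homotopy category is the stable category of the Frobenius category $\class Q\cap\class R$, whose projective-injectives form the core~\cite{Gil2}.

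Fix an infinite cardinal $\kappa$ bounding the size of $R$, and of $p^*D$ if $D$ is given. Call a sheaf or complex \emph{small} if its pullback to $U$ has at most $\kappa$ elements in each degree.

\begin{lemma}\label{lemma-small}
Let $F$ be a complex of flats. Any $\kappa$ elements of $p^*F$ lie in $p^*F'$ for a small subcomplex $F'$ with $F'$ and $F/F'$ degreewise flat. If $F$ and $D\otimes F$ are exact, we can arrange the same for $F'$, and hence for $F/F'$.
\end{lemma}

\begin{proof}
Every element lies in the pullback of a coherent subsheaf, so any $\kappa$ elements lie in a small subcomplex. Purity of this subcomplex, and the two exactness conditions, ask for solutions to at most $\kappa$ finite systems of equations, each solvable using finitely many elements of $p^*F$. Adjoin these elements, repeat countably often, and take the union.
\end{proof}

\section{The flat model structure without flat generators}\label{sec-model}

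Call a monomorphism $F'\to F$ of sheaves or complexes a \emph{flat inflation} if $F'$, $F$ and $F/F'$ are (degreewise) flat. Call a sheaf $K$ \emph{relatively injective} if $\Hom(-,K)$ takes flat inflations to surjections. Cotorsion sheaves are relatively injective, and a flat relatively injective sheaf is cotorsion.

\begin{theorem}\label{them-model}
There is a cofibrantly generated model structure $\Mctr$ on $\ch(\X)$ with the following properties.
\begin{enumerate}
\item The cofibrant objects are the complexes of flats. The homotopy category is $\KFC$, the chain homotopy category of flat-cotorsion sheaves.
\item Trivially cofibrant complexes are pure acyclic. Weak equivalences between complexes of flats are quasi-isomorphisms.
\item For every bounded complex $D$, the functor $D\otimes-:\Mctr\to\Mco$ is left Quillen.
\item If the flat sheaves generate, then $\Mctr$ is hereditary abelian and its fibrant objects are the complexes of cotorsion sheaves. So it extends the structure in~\cite[Theorem~3.3]{EG}.
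\end{enumerate}
\end{theorem}

\begin{proof}
We check the conditions of~\cite[Theorem~2.1.19]{Hov}.

\emph{Generating sets.} Let $\mathsf I$ represent the flat inflations of small complexes. Let $\mathsf J\subseteq\mathsf I$ consist of those of the form $D^n(F')\to D^n(F)$. Every flat inflation $F'\to F$ is a relative $\mathsf I$-cell complex. Indeed, by Lemma~\ref{lemma-small} and transfinite induction we may assume $F/F'$ small. Choose a small subcomplex of flats $G\subseteq F$ mapping onto $F/F'$. Then $F'\to F$ is a pushout of the flat inflation $G\cap F'\to G$.

The same argument applies to sheaves. Hence $f:Y\to Y'$ is $\mathsf J$-injective exactly when each $f_n$ lifts against all flat inflations. Equivalently, each $\Hom(F,f_n)$ is onto for flat $F$, and each $\ker f_n$ is relatively injective.

\emph{Weak equivalences.} Let $\class Z$ be the class of complexes of flats $Z$ such that $\homc(Z,K)$ is exact for every complex $K$ of relatively injective sheaves. It contains the contractible complexes of flats, and has the two out of three property for short exact sequences of complexes of flats. It is closed under transfinite extensions, because a continuous tower of surjections with exact kernels, starting at $0$, has exact limit.

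Let $\class W$ consist of the complexes $Y$ such that, in $K(\X)$, every map $F\to Y$ from a complex of flats factors through $\class Z$. Equivalently, the map is killed by some $F'\to F$ with cone in $\class Z$. This class is closed under shifts and summands. Given a triangle $Y'\to Y\to Y''$ with $Y',Y''\in\class W$ and a map $F\to Y$, kill $F\to Y''$ by such an $F'\to F$. Then lift to $F'\to Y'$ and kill the lift by such an $F''\to F'$. The octahedral axiom gives $Y\in\class W$. So $\class W$ is thick in $K(\X)$. Define the weak equivalences to be the maps with cone in $\class W$. They are closed under retracts and satisfy two out of three.

\emph{Trivial fibrations.} Let $f:Y\to Y'$ be $\mathsf J$-injective with kernel $K$. For each complex of flats $F$, the map $\homc(F,\Sigma K)\to\homc(F,\cone f)$ is a quasi-isomorphism. So $f$ is a weak equivalence if and only if $K\in\class W$. By the definition of $\class Z$, this means that all $\homc(F,K)$ are exact.

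If $f$ is $\mathsf I$-injective, this follows by lifting against $F\to\cone(1_F)$. Conversely, assume it holds and let $F'\to F$ be a flat inflation. The map
\[
\homc(F,Y)\to\homc(F',Y)\times_{\homc(F',Y')}\homc(F,Y')
\]
is onto with exact kernel $\homc(F/F',K)$. So it is onto on cycles, and $f$ is $\mathsf I$-injective.

\emph{Relative $\mathsf J$-cell complexes.} Such a map $i:Y\to Y'$ is monic, and its cokernel $Z$ is a transfinite extension of flat disks. So $Z\in\class Z$. The direct sum $G$ of the attached cells is a complex of flats which maps to $Y'$ and onto $Z$.

Let $\varphi:F\to\cone(i)$ be a map from a complex of flats, with graded component $h:F\to Y'$. After adding disks on the $F_n$ to $G$, we can lift $h$ to a graded map $\tilde h:F\to G$. Put $G'=\ker(G\to Z)$, a complex of flats mapping to $Y$. The map $dh-hd$ lands in $Y$, so $d\tilde h-\tilde hd$ lands in $G'$. Hence $\tilde h$ defines a lift of $\varphi$ to $\cone(G'\to G)$. This cone is an extension of $Z$ by $\cone(1_{G'})$, so it lies in $\class Z$. Thus $i$ is a weak equivalence, and the model structure exists.

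\emph{The properties.} Cofibrations are monic with degreewise flat cokernel, and flat inflations are cofibrations. The usual cylinder on a complex of flats is a cylinder object. This gives (1). Trivially cofibrant objects are retracts of $\mathsf J$-cell complexes, which gives (2). The functor $D\otimes-$ takes $\mathsf I$ to monomorphisms, and $\mathsf J$ to monomorphisms with contractible cokernel, which gives (3).

If flats generate, every monomorphism with flat cokernel is a pushout of a flat inflation, as one sees by covering its target by a flat object. So all such maps are cofibrations, relatively injective sheaves are cotorsion, and the fibrations are the epimorphisms with degreewise cotorsion kernel. Both the complexes of flats and $\class Z$ are closed under kernels of epimorphisms. This proves (4).
\end{proof}

\section{Duality on stacks with affine diagonal}\label{sec-duality}

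In this section $\X$ has affine diagonal and a dualizing complex $D$. Then $W$ and $p$ are affine. So $p_*$ is faithful and exact and preserves flatness, and
\[
M\otimes p_*L=p_*(p^*M\otimes L),\qquad \Ext^i_\X(M,p_*L)=\Ext^i_R(p^*M,L).
\]
Put $A=p_*R$ and $\bar A=A/\cO$. The map $\cO\to A$ splits over $U$, so $\bar A$ is flat.

Any flat $F$ embeds with flat cokernel in $p_*p^*F$, and hence in $p_*T$ for some flat-cotorsion module $T$. So the flat-cotorsion sheaves are the summands of these $p_*T$, and there is no higher Ext from a flat sheaf to one of them. In particular, a quasi-isomorphism of bounded complexes of flat-cotorsion sheaves is a homotopy equivalence.

The complex $D$ need not have finite injective dimension in $\qco(\X)$, so we use a weaker notion. Call a sheaf $J$ \emph{locally injective} if $\Ext^i_R(p^*N,p^*J)=0$ for all $i>0$ and all coherent sheaves $N$ on $\X$.

\begin{lemma}\label{lemma-locinj}
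\begin{enumerate}
\item $D$ maps quasi-isomorphically to a bounded complex of locally injective sheaves.
\item If $J$ is locally injective, then $J\otimes-$ takes flat-cotorsion sheaves to injectives, and $\shom(J,-)$ takes injectives to flat-cotorsion sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be an injective module, $T$ a flat-cotorsion module, and $N$ a coherent sheaf.

(1) Since $t^*p^*N\cong s^*p^*N$, for $i>0$ we have
\[
\Ext^i_R(p^*N,p^*p_*I)=\Ext^i_W(t^*p^*N,s^*I)=s^*\Ext^i_R(p^*N,I)=0.
\]
So injective sheaves are locally injective. As $p^*D$ has finite injective dimension, dimension shifting shows that the cycles far enough out in an injective resolution of $D$ are locally injective. Truncate there.

(2) We have $\Ext^1_\X(N,J\otimes p_*T)=\Ext^1_R(p^*N,p^*J)\otimes T=0$, so $J\otimes p_*T$ is injective. The sheaf $H=\shom(J,p_*I)=p_*\Hom_R(p^*J,I)$ is cotorsion, because $\Hom_R(p^*J,I)$ is pure-injective. Moreover
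\[
N\otimes H=p_*\Hom_R(\Hom_R(p^*N,p^*J),I)
\]
is exact in $N$. So $-\otimes H$ is exact on $\qco(\X)$. Testing on the sheaves $p_*L$ shows that $p^*H$ is flat.
\end{proof}

For a quasi-isomorphism $D\to D'$ of bounded complexes and a complex of flats $F$, the cone of $D\otimes F\to D'\otimes F$ is the totalization of a finite exact sequence of complexes, hence coacyclic. So whenever the diagonal is affine \emph{we may and do take $D$ to consist of locally injective sheaves}.

\begin{theorem}\label{them-duality}
The functors $D\otimes-$ and $\shom(D,-)$ are inverse equivalences between $\KFC$ and $\KI$. Hence~\eqref{eq-duality} is a Quillen equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-locinj} they form an adjunction between these categories. We first treat single sheaves.

For a flat-cotorsion module $T$, the map $D\otimes p_*T\to p_*(D_R\otimes T)$ is a quasi-isomorphism of bounded complexes of injectives, so a homotopy equivalence. It identifies the unit at $p_*T$, up to homotopy equivalence, with $p_*$ of
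\[
T\to\homc_R(p^*D,D_R\otimes T)\simeq\RHom_R(D_R,D_R)\otimes T.
\]
This is a quasi-isomorphism. So the unit at $p_*T$ is a homotopy equivalence.

For an injective module $I$, the map $p_*\homc_R(D_R,I)\to\shom(D,p_*I)$ is a quasi-isomorphism of bounded complexes of flat-cotorsion sheaves, so a homotopy equivalence. It identifies the counit at $p_*I$ with $p_*$ of $p^*D\otimes\homc_R(D_R,I)\to I$. This represents the isomorphism
\[
D_R\otimes^L\RHom_R(D_R,I)\cong\RHom_R(\RHom_R(D_R,D_R),I)\cong I.
\]
So the counit at $p_*I$ is a homotopy equivalence. Both conclusions pass to summands.

Now let $F$ be any complex of flat-cotorsion sheaves. The cone of the unit $\eta_F$ is the totalization of a double complex with finitely many rows, whose columns are the contractible complexes $\cone(\eta_{F_n})$. Thus it totalizes a finite, degreewise split exact sequence of complexes, and is contractible. The counit is handled in the same way. So the derived functor of~\eqref{eq-duality} is an equivalence.
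\end{proof}

\begin{corollary}\label{cor-Fto}
A complex of flats $F$ is F-totally acyclic if and only if $p^*F$ is, and if and only if $F$ and $D\otimes F$ are exact. The functor $p_*$ preserves F-total acyclicity.
\end{corollary}

\begin{proof}
The first claim follows from $p_*I\otimes F=p_*(I\otimes p^*F)$. Next, $D\otimes F$ is exact if and only if $D_R\otimes p^*F$ is. This holds if all $I\otimes p^*F$ are exact, since $D_R$ is bounded. The converse holds because $I$ is homotopy equivalent to $\homc_R(D_R,I)\otimes D_R$, whose first factor is a bounded complex of flats. The last claim now follows from the projection formula.
\end{proof}

\section{The diagonal must be affine}\label{sec-diagonal}

We drop the assumption on the diagonal. Case (b) below completes the proof of Theorem~\ref{them-main}(1). For schemes, case (a) is due to~\cite{SlSt}.

\begin{theorem}\label{them-diagonal}
Suppose that $\X$ has affine stabilizers and that one of the following holds.
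\begin{enumerate}
\item[(a)] The flat sheaves generate $\qco(\X)$.
\item[(b)] There is a dualizing complex $D$ such that every complex is weakly equivalent in $\Mco$ to $D\otimes F$, for some complex of flats $F$.
\end{enumerate}
Then $\X$ has affine diagonal.
\end{theorem}

\begin{proof}
It suffices to show that the algebraic space $W$ is affine. For $u\in U$ write $F(u)=k(u)\otimes_Rp^*F$.

\emph{Step 1: for each coherent $N$ there is a complex of flats $F$ such that $F(u)$ is exact precisely when $(p^*N)_u=0$.} In case (a), take a flat resolution. In case (b), take $F$ with $D\otimes F$ weakly equivalent to $N$. Then $D_R\otimes p^*F$ is homotopy equivalent to an injective resolution of $p^*N$. Localize at $u$ and apply $\Hom(k(u),-)$. Since $\homc(k(u),(D_R)_u)$ has one-dimensional homology, $F(u)$ computes $\Ext^*_{R_u}(k(u),(p^*N)_u)$ up to shift. This vanishes precisely when $(p^*N)_u=0$.

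\emph{Step 2: each fibre $V=s^{-1}(u)$ is affine.} Let $x=p(u)$, with residual gerbe $\class G$ and reduced closure $Z$. The map $\class G\to Z$ is a quasi-affine monomorphism~\cite[Theorem~B.2]{Ryd}. It is flat because $x$ is the generic point of the reduced stack $Z$. The map $\Spec k(u)\to\class G$ is affine because the stabilizer is. So $t|_V$ factors as
\[
V\to U\times_\X\class G\to U\times_\X Z\subseteq U,
\]
an affine map followed by a flat quasi-affine monomorphism and a closed immersion. Thus $V$ is open in $\bar V=\Spec\Gamma(V,\cO)$. By flat base change along the middle map, every point of $\bar V$ over $x$ lies in $V$.

Suppose $z\in\bar V\setminus V$, with image $v\in U$. Then $y=p(v)$ is a proper specialization of $x$. Computing $\Gamma(V,F|_V)$ through the two projections gives, naturally in the flat sheaf $F$,
\[
\Gamma(V,\cO)\otimes_Rp^*F\cong\Gamma(V,\cO)\otimes_{k(u)}F(u).
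\]
Tensoring with $k(z)$, we see that for a complex of flats $F(v)$ is exact if and only if $F(u)$ is. This contradicts Step 1 for the structure sheaf of the closure of $y$. So $V=\bar V$.

An injective $R$-module $I$ is a directed union of finite iterated extensions of residue fields. As $s$ is flat, Step 2 gives
\begin{equation}\label{eq-vanish}
H^i(W,s^*I)=0\qquad(i>0).
\end{equation}

\emph{Step 3: $H^i(W,\cO)=0$ for $i>0$.} Let $T$ be a faithfully flat cotorsion module, such as $\prod_{\mathfrak m}\widehat{R_{\mathfrak m}}$. It suffices to show that $H^i(W,s^*T)=H^i(W,\cO)\otimes_RT$ vanishes.

In case (a), take an injective resolution $T\to I$. For flat $F$, the complex $\homc(F,p_*I)=\homc_R(p^*F,I)$ is exact away from degree $0$. Hence so is $p_*I$. By~\eqref{eq-vanish}, $p^*p_*I$ computes $H^*(W,s^*T)$, and we are done.

In case (b), the complex $E=p_*(D_R\otimes T)$ is fibrant. So there is a weak equivalence $\varphi:D\otimes F\to E$ with $F$ a complex of flats. Its adjoint extends up to homotopy along $\iota\otimes1$ to a map $D_R\otimes p^*F\to D_R\otimes T$. By Theorem~\ref{them-duality} for $U$, the unit $T\to\homc_R(D_R,D_R\otimes T)$ is a homotopy equivalence. So we may assume that $\varphi$ is adjoint to $\iota\otimes g$ for a chain map $g:p^*F\to T$.

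Let $\check C(-)$ be the \v Cech complex of an \'etale hypercovering of $W$ by affine schemes, with $R$ acting through $t$. It computes cohomology, and $\check C(s^*T)$ is a complex of flat modules. The adjoint of $g$ yields
\[
\gamma:p^*F\to p^*p_*T=H^0(W,s^*T)\to\check C(s^*T).
\]
Using $t^*p^*D\cong s^*p^*D$, we get a commutative square
\[
\begin{array}{ccc}
p^*D\otimes p^*F&\xrightarrow{\ p^*\varphi\ }&\Gamma(W,s^*(D_R\otimes T))\\[2pt]
{\scriptstyle1\otimes\gamma}\big\downarrow&&\big\downarrow\\[2pt]
p^*D\otimes\check C(s^*T)&\longrightarrow&\check C(s^*(D_R\otimes T)).
\end{array}
\]
The bottom map is a quasi-isomorphism because $\iota$ is, and the right map is one by~\eqref{eq-vanish}. Their cones are bounded on the left, hence coacyclic. So $1\otimes\gamma$ is a weak equivalence. By Theorem~\ref{them-duality} for $U$, so is $\gamma$, and by Theorem~\ref{them-model}(2) it is a quasi-isomorphism. But $\gamma$ factors through a module in degree $0$. So $H^i(W,s^*T)=0$ for $i>0$.

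\emph{Step 4.} Put $B=\Gamma(W,\cO)$. By Steps 2 and 3 and base change, $B\otimes_Rk(u)=\Gamma(s^{-1}(u),\cO)$. So the finite type morphism $W\to\Spec B$ is an isomorphism on every fibre over $U$. It is therefore a surjective monomorphism. By Zariski's main theorem $W$ is quasi-affine. Then $W\to\Spec B$ is an open immersion, and hence an isomorphism.
\end{proof}

\section{Flat generators of finite projective dimension}\label{sec-generators}

All stacks in this section are Noetherian, with affine diagonal and a chart of finite Krull dimension. We identify $\class D^b(\X)=\class D^b(\qco(\X))$ with $\class D^b_{qc}(\X)$~\cite[Appendix~C]{HNR}.

Let $\class P(\X)$ be the class of flat sheaves with a finite coresolution by flat-cotorsion sheaves. Call $\X$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] every flat-cotorsion sheaf has finite projective dimension, and
\item[(A2)] every sheaf is a quotient of one in $\class P(\X)$.
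\end{enumerate}
Here projective dimension is defined by the vanishing of Ext. It is finite for $F$ as soon as $\Ext^{\gg0}(F,M)=0$ for each separate $M$, as one sees by taking a direct sum of counterexamples. On an affine scheme all flat modules have finite projective dimension and lie in $\class P$, so affine schemes are admissible.

The bounded homotopy category of flat-cotorsion sheaves is idempotent complete and embeds fully in $\class D^b(\X)$. Its essential image is therefore a thick subcategory $\class N(\X)$. For a flat quasi-affine morphism $r:\Y\to\X$ of finite type,
\begin{equation}\label{eq-N}
Rr_*\class N(\Y)\subseteq\class N(\X),\qquad r^*\class N(\X)\subseteq\class N(\Y).
\end{equation}
The first inclusion holds because direct image along a flat map from an affine scheme preserves flat-cotorsion sheaves. For the second, $r^*p_*T$ is the direct image of a flat sheaf on the quasi-affine scheme $U\times_\X\Y$. A finite \v Cech resolution reduces us to flat sheaves on affine schemes, which lie in $\class P$.

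\begin{lemma}\label{lemma-descent}
The stack $\X$ is admissible in each of the following cases.
\begin{enumerate}
\item There are flat quasi-affine morphisms $r_i:\Y_i\to\X$ of finite type, with $\Y_i$ admissible, such that the $Rr_{i*}\class D^b(\Y_i)$ generate $\class D^b(\X)$ as a thick subcategory.
\item There is a finite faithfully flat $q:\Y\to\X$ with $\Y$ admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T$ be flat-cotorsion. By~\eqref{eq-N}, $\Ext^n(T,Rr_{i*}M)=\Ext^n(r_i^*T,M)$ vanishes for $n\gg0$. Eventual vanishing defines a thick subcategory, so (A1) holds.

Call $M\in\class D^b(\X)$ \emph{approximable} if for every $n$ there is a map $L\to M$, with $L\in\class N(\X)$, whose cone has homology only in degrees $\geq n$. We claim that these objects form a thick subcategory. Given $M\to M'$, first approximate $M$ by $L$. As $L$ has finite projective dimension, $L\to M'$ lifts to any sufficiently good approximation $L'\to M'$. Then $\cone(L\to L')$ approximates $\cone(M\to M')$. If $M$ is a summand of an approximable object, taking cones shows that $M\oplus\Sigma M$, and then $M\oplus\Sigma^kM$ for every odd $k>0$, is approximable. Letting $k$ grow, so is $M$. This proves the claim.

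On $\Y_i$ every sheaf is approximated by truncations of a resolution by $\class P(\Y_i)$, so all of $\class D^b(\Y_i)$ is approximable. The functor $Rr_{i*}$ preserves approximability, by~\eqref{eq-N} and because it has finite cohomological dimension. So every sheaf $M$ on $\X$ is approximable. Taking $n=2$ gives a bounded complex $L$ of flat-cotorsion sheaves with $H_0L=M$ and no homology in negative degrees. Then $Z_0L\in\class P(\X)$ maps onto $M$.

(2) Let $V=q_*\cO$, a vector bundle. The surjection $V^\vee\to\cO$ splits over $U$. So a flat-cotorsion sheaf $T=p_*T'$ is a summand of $V^\vee\otimes T$. Since $\Ext^n_\X(V^\vee\otimes T,M)=\Ext^n_\Y(q^*T,q^*M)$, (A1) follows. Any $M$ is a quotient of $V^\vee\otimes q_*q^*M$, hence of $V^\vee\otimes q_*P\in\class P(\X)$ for some $P\in\class P(\Y)$.
\end{proof}

\begin{proposition}\label{prop-fcd}
Suppose there is a $d$ with $H^i(\X,M)=0$ for all $i>d$ and all sheaves $M$. Then $\X$ is admissible, and every flat sheaf has finite projective dimension.
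\end{proposition}

\begin{proof}
Let $F$ be flat with $p^*F$ countably generated. Write $F=\bigcup N_m$ with $N_m$ coherent. By Lazard's theorem we may assume that each $p^*N_m\to p^*N_{m+1}$ factors through a finite free module. These maps then induce zero on $\mathcal Ext^j(-,M)$ for $j>0$. By the local-to-global spectral sequence, for $i>d$ any $d+1$ consecutive maps of the tower $\Ext^i(N_m,M)$ compose to zero. The Milnor sequence gives $\Ext^i(F,M)=0$ for $i\geq n:=d+2$.

Apply this to $F=\bar A^{\otimes n}$ and the exact sequence of flat sheaves
\[
0\to\cO\to A\to A\otimes\bar A\to\cdots\to A\otimes\bar A^{\otimes(n-1)}\to\bar A^{\otimes n}\to0.
\]
Its class vanishes. So in $\class D^b(\X)$ the sheaf $\cO$ is a retract of the complex $S$ formed by the $n$ middle terms, and any sheaf $M$ is a retract of $M\otimes S$. The terms of $M\otimes S$ have the form $p_*L$. Thus Lemma~\ref{lemma-descent}(1) applies to $p$. The last claim follows because $\Ext^i(F,p_*L)=0$ for all flat $F$ and $i>\dim R$.
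\end{proof}

To go beyond finite cohomological dimension we use three published results.

\begin{enumerate}
\item[(R1)] A Noetherian stack with affine stabilizers, linearly reductive at all points of positive characteristic, has finite cohomological dimension~\cite[Theorems~1.2 and~2.1]{HR1}.
\item[(R2)] Let $\X$ have affine diagonal, and let $x$ be a closed point of positive characteristic with residual gerbe $\class G$. Let $T$ be a torus over a field. Any finite syntomic morphism $BT\to\class G$ is the restriction of an affine syntomic morphism $\Y\to\X$ with $\Y$ of cohomological dimension zero. This is the local structure theorem of~\cite{AHHR}, with the refinements of~\cite{AHR}.
\item[(R3)] Consider stacks that are representable, separated, quasi-finite and flat over $\X$. Suppose a property of such stacks ascends along \'etale maps and descends along finite flat surjections. Suppose also that it holds for $\Y$ whenever it holds for an open substack and for an \'etale neighborhood of its complement. If it holds for one such stack surjecting onto $\X$, it holds for $\X$~\cite[Theorem~6.1]{Ryd}.
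\end{enumerate}

\begin{theorem}\label{them-admissible}
If no geometric stabilizer of positive characteristic contains $\Ga$, then $\X$ is admissible.
\end{theorem}

\begin{proof}
An affine group over an algebraically closed field contains no $\Ga$ exactly when its reduced identity component is a torus.

First, only finitely many primes occur as the characteristic of a point whose stabilizer is not linearly reductive. By Noetherian induction it suffices to check this on a dense open subset of each integral closed subscheme of $U$, and we may assume that the generic point has characteristic zero. If the geometric generic stabilizer contains $\Ga$, so do all geometric stabilizers over a dense open subset, which then has no point of positive characteristic. Otherwise its identity component is a torus, and the stabilizers over a dense open subset are linearly reductive by~\cite[Lemma~2.3]{HR1}. Thus by (R1) some $\X[1/m]$ has finite cohomological dimension.

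Next let $x$ be a closed point of positive characteristic. Over a finite extension of its residue field, the residual gerbe $\class G$ becomes $BG$, where $G$ contains a torus $T$ with $G/T$ finite. The map $BT\to\class G$ is finite and syntomic, as $G$ is a local complete intersection and $G\to G/T$ is smooth. Extend it by (R2), and keep the open and closed part of relative dimension zero.

Finitely many of these neighborhoods, together with $\X[1/m]$, cover $\X$. This gives a representable, separated, quasi-finite, flat surjection $\X'\to\X$ with $\X'$ of finite cohomological dimension.

Apply (R3) to the following property of $\Y$: every representable, separated, quasi-finite, flat $\Y$-stack is admissible. Such stacks are quasi-affine over $\Y$, so $\X'$ has the property by Proposition~\ref{prop-fcd}. Ascent is clear. Finite flat descent is Lemma~\ref{lemma-descent}(2), applied after base change. Finally let $j$ be an open immersion and $r$ an \'etale neighborhood of its complement. By \'etale excision~\cite[Section~5]{HR2}, the cone of $M\to Rr_*r^*M$ lies in the image of $Rj_*$. So Lemma~\ref{lemma-descent}(1) applies to $j$ and $r$, and to their base changes.
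\end{proof}

\section{Totally acyclic complexes and Gorenstein injectives}\label{sec-total}

From now on $\X$ has affine stabilizers and a dualizing complex $D$. This section proves Theorem~\ref{them-main}(2).

If flats generate, Lemma~\ref{lemma-small} shows that the flat and cotorsion sheaves form a complete cotorsion pair. It is hereditary, since flats are closed under kernels of epimorphisms.

\begin{lemma}\label{lemma-detect}
Let $\X$ have affine diagonal and be admissible. For a complex $C$ of cotorsion sheaves, the following are equivalent.
\begin{enumerate}
\item $C$ is exact.
\item $\homc(T,C)$ is exact for every flat-cotorsion sheaf $T$.
\item $\homc(P,C)$ is exact for every $P\in\class P(\X)$.
\end{enumerate}
If they hold, then $\Ext^1(F,Z_nC)=0$ for every flat $F$ of finite projective dimension.
\end{lemma}

\begin{proof}
If $C$ is exact and $F$ is flat, then $\Ext^1(F,Z_nC)=\Ext^{1+k}(F,Z_{n+k}C)$ for all $k\geq0$. This gives the last claim, and with (A1) it gives (1)$\Rightarrow$(2). Induction on the length of a coresolution gives (2)$\Rightarrow$(3). Finally (3)$\Rightarrow$(1) because $\class P(\X)$ generates.
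\end{proof}

\begin{theorem}\label{them-total}
Let $\X$ have affine diagonal and be admissible. Then $\MFto$, $\Mto$ and $\MGI$ exist, and $D\otimes-$ and $S^0$ are Quillen equivalences between them.
\end{theorem}

\begin{proof}
\emph{The structure $\MFto$.} By Lemma~\ref{lemma-small} and Corollary~\ref{cor-Fto}, each F-totally acyclic complex is a transfinite extension of small ones. The class contains the flat disks, and is closed under transfinite extensions, summands and kernels of epimorphisms. So it is the left half of a complete hereditary cotorsion pair. Theorem~\ref{them-model}(4) supplies a second such pair, whose right half is the class of complexes of cotorsion sheaves. Its left half consists of pure acyclic complexes, which are F-totally acyclic.

A complex in the core of either pair is right orthogonal to flat disks and to its own shifts. So it is a contractible complex of flat-cotorsion sheaves, and conversely these lie in both cores. Hence $\MFto$ exists. Its homotopy category is the full subcategory of F-totally acyclic complexes in $\KFC$.

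\emph{The structure $\Mto$.} Let $\class T$ consist of the $D^n(N)$ with $N$ coherent, the $S^n(P)$ with $P$ in a generating subset of $\class P(\X)$, and the $S^n(I)$ with $I$ an indecomposable injective. A complex $E$ lies in $\class T^\perp$ exactly when it consists of injectives and all $\homc(P,E)$ and $\homc(I,E)$ are exact. By Lemma~\ref{lemma-detect}, this means that $E$ is totally acyclic. So we have a complete cotorsion pair.

Its left half $\class W_{\mathrm{to}}$ consists of the $Y$ with $\homc(Y,E)$ exact for all totally acyclic $E$. This class is thick and contains the coacyclic complexes, in particular the injective ones. So $\Mto$ exists, as in~\cite[Theorem~5.1]{EG}. Note that $\class W_{\mathrm{to}}$ contains every complex of injectives bounded on the right, since this is a transfinite extension of spheres on injectives.

\emph{The functor $D\otimes-$.} It is left Quillen by Theorem~\ref{them-model}(3). Let $F\in\KFC$ and $E=D\otimes F$. Both functors in Theorem~\ref{them-duality} preserve bounded complexes. So $\homc(I,E)$ is exact for all injective $I$ if and only if $\homc(T,F)$ is exact for all flat-cotorsion $T$. By Lemma~\ref{lemma-detect}, this says that $F$ is exact. By Corollary~\ref{cor-Fto}, $E$ is therefore totally acyclic if and only if $F$ is F-totally acyclic. So Theorem~\ref{them-duality} restricts to an equivalence of the two homotopy categories.

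\emph{The structure $\MGI$.} Let $E$ be totally acyclic. The cokernel of $S^0(Z_0E)\to E$ is the direct sum of a complex of injectives bounded on the right and an exact complex bounded on the left. Hence
\begin{equation}\label{eq-counit}
S^0(Z_0E)\to E\quad\text{is a weak equivalence in }\Mto.
\end{equation}
Let $\class W$ be the class of sheaves $M$ with $S^0(M)\in\class W_{\mathrm{to}}$. It is thick and contains the injectives and $\class P(\X)$. Since $\Ext^1(S^0(M),E)=\Ext^1(M,Z_0E)$, it is the left orthogonal of the Gorenstein injectives.

For any $M$, take a trivial cofibration $S^0(M)\to E$ with $E$ totally acyclic. By~\eqref{eq-counit}, the cokernel $M'$ of $M\to Z_0E$ lies in $\class W$. This gives special preenvelopes, and Salce's pushout argument gives special precovers because $\class W$ generates.

If $M\in\class W^\perp$, then $Z_0E=M\oplus M'$. The inclusion of $M'$ lifts to $E_1$, as $\Ext^1(M',Z_1E)=0$. So $M'$ is injective and $D^1(M')$ splits off $E$, showing that $M$ is Gorenstein injective. The same lifting shows that Gorenstein injectives in $\class W$ are injective. So $\MGI$ exists.

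Finally, $S^0$ is exact and preserves and reflects trivial objects. It is thus left Quillen and reflects weak equivalences. By~\eqref{eq-counit} and~\cite[Corollary~1.3.16]{Hov}, it is a Quillen equivalence.
\end{proof}

The remaining converses both come from the next construction.

\begin{lemma}\label{lemma-bad}
Let $\X$ have affine diagonal, and let $x:\Spec k\to\X$ be a geometric point of characteristic $\ell>0$. Suppose its stabilizer has a subgroup $H$ isomorphic to $\Z/\ell$, $\alpha_\ell$ or $\Ga$. Then there is an exact complex $Y$ of cotorsion sheaves with $H_0\Gamma(\X,Y)\neq0$. If $H=\Ga$, we can take $Y_n=0$ for $n<0$.
\end{lemma}

\begin{proof}
We first find an exact complex $E$ of direct sums of copies of the $H$-module $\cO(H)$, such that $E^H$ has zero differential and $E_0^H\neq0$. For $\Z/\ell$ and $\alpha_\ell$, representations are modules over $\Lambda=k[u]/(u^\ell)$. Take $\Lambda$ in every degree, with differentials alternately $u$ and $u^{\ell-1}$.

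Representations of $\Ga$ are the modules over $\bigotimes_{i\geq0}\Lambda_i$, with $\Lambda_i=k[u_i]/(u_i^\ell)$, in which each element is killed by almost all $u_i$. The module $\cO(\Ga)$ is the colimit of the $\Lambda_0\otimes\cdots\otimes\Lambda_n$ along the socle inclusions $k\to\Lambda_{n+1}$. Let $E^{(i)}$ be the minimal free resolution of $k$ over $\Lambda_i$. Let $E$ be the colimit of the $E^{(0)}\otimes\cdots\otimes E^{(n)}$ along the socle inclusions $k\to E^{(n+1)}_0$. These inclusions land in the boundaries, so $E$ is exact. The other properties are clear, and $E_n=0$ for $n<0$.

Let $f:BH\to\X$ be the induced representable morphism, and put $Y=f_*E$. Its terms are $x_*V$ for vector spaces $V$. They are cotorsion, because $x$ lifts to $U$ and $V$ is a cotorsion $R$-module. The terms of $E$ are $f_*$-acyclic, as $x$ and $\Spec k\to BH$ are affine. Since $f_*$ has finite cohomological dimension, $Y$ is exact. Finally $\Gamma(\X,Y)=E^H$.
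\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-main}(2)]
Sufficiency is Theorems~\ref{them-admissible} and~\ref{them-total}. Conversely, if $\MFto$ exists, every complex is a quotient of a complex of flats. So the diagonal is affine by Theorem~\ref{them-diagonal}(a).

Suppose a stabilizer of positive characteristic contains $\Ga$, and take $Y$ as in Lemma~\ref{lemma-bad}. Construct $F\to Y$ as follows. Put $F_n=0$ for $n<0$. For $n\geq0$, choose an epimorphism from a flat sheaf
\[
F_n\to Q_n:=Z_{n-1}F\times_{Y_{n-1}}Y_n
\]
with cotorsion kernel $K_n$. Then $Z_nF\to Z_nY$ is onto with kernel $K_n$, so $Q_{n+1}$ is an extension of $Y_{n+1}$ by $K_n$. Inductively, all $Q_n$ and $F_n$ are cotorsion.

The complex $F$ is exact because $Y$ is. Being bounded on the right, it is pure acyclic, so cofibrant in $\MFto$. The map $\Gamma(\X,F_0)\to\Gamma(\X,Y_0)$ is onto, so $F\to Y$ is not null homotopic. As $Y$ is fibrant, $F$ is not trivial. But $D\otimes F$ is a complex of injectives bounded on the right, so it is trivial in $\Mto$. Thus $D\otimes-$ is not a Quillen equivalence.
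\end{proof}

\section{Gorenstein flats and linearly reductive stabilizers}\label{sec-G}

It remains to treat the first arrow of~\eqref{eq-zigzag}.

\begin{proposition}\label{prop-GF}
Suppose that $\X$ has affine diagonal and that flats generate. Then a sheaf $M$ is Gorenstein flat if and only if $p^*M$ is. The structure $\MGF$ exists, and its core is the class of flat-cotorsion sheaves.
\end{proposition}

\begin{proof}
Let $\class G$ be the class of $M$ with $p^*M$ Gorenstein flat. Gorenstein flat $R$-modules form the left half of a hereditary cotorsion pair~\cite{EJL}. So $\class G$ is closed under transfinite extensions, summands and kernels of epimorphisms. By Corollary~\ref{cor-Fto}, it contains the Gorenstein flat sheaves, and these include $p_*L$ for each Gorenstein flat module $L$.

For $M\in\class G$, choose $0\to p^*M\to F\to L\to0$ with $F$ flat and $L$ Gorenstein flat. The cokernel of the monomorphism $M\to p_*F$ is an extension of $p_*L$ by $\bar A\otimes M$, so it lies in $\class G$. Iterate, and splice with a flat resolution of $M$. We get an exact complex of flats with cycles in $\class G$. Any such complex is F-totally acyclic, because its pullback is. So $M$ is Gorenstein flat.

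Filtering F-totally acyclic complexes by small ones and taking cycles filters each $M\in\class G$ by small members of $\class G$. So $(\class G,\class G^\perp)$ is a complete hereditary cotorsion pair. If $M\in\class G\cap\class G^\perp$, then $M\to p_*F$ splits, so $M$ is flat-cotorsion. Conversely, a flat-cotorsion module $T$ is a summand of $\Hom_R(I,I')$ for injectives $I$ and $I'$. Hence $\Ext^1(M,p_*T)=\Ext^1_R(p^*M,T)=0$ for $M\in\class G$. So this pair has the same core as the flat cotorsion pair, and $\MGF$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-main}(3)]
Assume the conditions on the diagonal and the stabilizers. By (R1) and Proposition~\ref{prop-fcd}, $\X$ is admissible and all flats have finite projective dimension. By Theorem~\ref{them-total} and Proposition~\ref{prop-GF}, only $C_0$ remains to be considered.

This functor is left adjoint to $S^0$, and it preserves short exact sequences whose last term is an exact complex. It takes F-totally acyclic complexes to Gorenstein flat sheaves, and pure acyclic complexes to flat ones. So it is left Quillen.

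Let $\class E$ be the Frobenius category of cotorsion Gorenstein flat sheaves. By Lemma~\ref{lemma-detect}, exact complexes of cotorsion sheaves have cotorsion cycles. So the bifibrant objects of $\MFto$ are precisely the complexes of projective-injective objects that are acyclic in $\class E$. For any Frobenius category, $C_0$ is an equivalence from the homotopy category of such complexes to the stable category. Hence $C_0$ is a Quillen equivalence.

Conversely, suppose~\eqref{eq-zigzag} consists of Quillen equivalences. By part (2) and Theorem~\ref{them-admissible}, $\X$ has affine diagonal and is admissible. Suppose a geometric stabilizer $G$ of characteristic $\ell>0$ is not linearly reductive. By~\cite[IV, \S3, 3.6 and~3.7]{DG}, either $G$ contains $\alpha_\ell$ or $\ell$ divides $|\pi_0G|$. In the second case, lift an element of order $\ell$ and take its unipotent part; some power of it generates a subgroup $\Z/\ell$. So we have a complex $Y$ as in Lemma~\ref{lemma-bad}.

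Let $P\to\cO$ be a resolution by sheaves in $\class P(\X)$, and let $F$ be its cone. By Lemma~\ref{lemma-detect} each $\homc(P_n,Y)$ is exact. As $P$ is bounded on the right, $\homc(P,Y)$ is exact. Since $\homc(\cO,Y)$ is not, neither is $\homc(F,Y)$. So the pure acyclic complex $F$ is cofibrant and nontrivial in $\MFto$. But $C_0F$ is flat, hence trivial in $\MGF$, a contradiction.
\end{proof}

The passage to stacks also gives something new for schemes.

\begin{corollary}\label{cor-twist}
Let $S$ be a semiseparated excellent Noetherian scheme of finite Krull dimension that has a dimension function. There is a class $\alpha\in H^2(S_{\textnormal{\'et}},\Gm)$ such that the Gorenstein injective model structure on $\qco(S)$ is Quillen equivalent to the Gorenstein flat model structure on $\alpha$-twisted sheaves.
\end{corollary}

\begin{proof}
By~\cite[Theorem~6.5]{Lyu}, some affine \'etale cover $U\to S$ has a dualizing complex $D_U$. As $S$ is universally catenary, its dimension function pulls back to one on $U$. Shift $D_U$ on each component so that it induces this function. The two pullbacks of $D_U$ to $U\times_SU$ then differ by a line bundle, so the isomorphisms between them form a $\Gm$-torsor $W$.

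Composition makes $W\rightrightarrows U$ a smooth groupoid. Its quotient $\X$ is a $\Gm$-gerbe over $S$, with affine diagonal. The complex $D_U$ carries a tautological descent datum and has no negative self-extensions. By~\cite[Th\'eor\`eme~3.2.4]{BBD} it descends to a dualizing complex $D$ on $\X$, and Theorem~\ref{them-main}(3) applies.

The category $\qco(\X)$ is the product of its weight components, which are categories of twisted sheaves. The four model structures decompose accordingly, and weight zero is $\qco(S)$. With a suitable sign convention $D$ has weight one. So~\eqref{eq-zigzag} joins the weight $-1$ part of $\MGF$ to the weight zero part of $\MGI$.
\end{proof}

\end{document}
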